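\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\IM}{\mathsf{IM}}
\newcommand{\OD}{\mathsf{OD}}
\newcommand{\HOD}{\mathsf{HOD}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
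\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label={\upshape(\arabic*)},leftmargin=2pc}
\newlist{conds}{enumerate}{1}
\setlist[conds]{label={\upshape(\alph*)},leftmargin=2pc}

\begin{document}

\title[Matchings in choiceless models]{Matchings in choiceless models \\ and the prime ideal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Axiom of choice, marriage theorem, Boolean prime ideal theorem, matroids, forcing}
\subjclass[2020]{(Primary) 03E25; (Secondary) 03E35, 05D15, 05B35}

\begin{abstract}
We show that Hall's marriage theorem for arbitrary families of finite sets does not imply the Boolean prime ideal theorem, even in the presence of dependent choice.
In fact, we construct a model of $\ZF+\DC$ in which Hall's theorem, Rado's theorem on independent transversals and the invariance of dimension for vector spaces hold, while every ultrafilter is principal and both the Hahn--Banach theorem and the order extension principle fail.

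We split a matching problem along finite supports and solve each piece in an inner model of the form $\HOD_x$, like those used by Ikegami and Schlicht.
A counting argument on finite grids shows that the pieces can be solved separately.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many compactness arguments in infinite combinatorics need precisely the Boolean prime ideal theorem $\BPI$, which is weaker than the axiom of choice by work of Halpern and L\'evy \cite{HL}.
For instance, L\"auchli \cite{Lau} showed that $\BPI$ is equivalent to the statement that a graph is $3$-colourable whenever its finite subgraphs are.
Cowen \cite{Cow} found further equivalents and explored a parallel with NP-completeness.
Rorabaugh, Tardif and Wehlau \cite{RTW} studied compactness for homomorphisms into a fixed finite structure, and K\'atay, T\'oth and Vidny\'anszky \cite{KTV} determined for which structures it is equivalent to $\BPI$.

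One of the oldest compactness theorems lies outside this classification.
By \emph{Hall's theorem} we mean the following result of M.~Hall \cite{MHall}, which extends P.~Hall's marriage theorem \cite{PHall} to infinite families:
\begin{quote}
A family $\langle S_i\mid i\in J\rangle$ of finite sets has an injective choice function if $|\bigcup_{i\in F}S_i|\geq|F|$ for all finite $F\subseteq J$.
\end{quote}
The proof by Halmos and Vaughan \cite{HV} uses only $\BPI$.
Some choice is needed, since the theorem implies the axiom of choice for finite sets.
It is an old question, which to our knowledge has remained open, whether Hall's theorem implies $\BPI$.\footnote{The two statements are Forms 107 and 14 in \cite{HR}.}
The same can be asked about the \emph{invariance of dimension}, which states that any two bases of a vector space have the same cardinality.
It follows from Hall's theorem and hence from $\BPI$, see Halpern \cite{Hal}.
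We answer both questions.

\begin{theorem}
\label{main}
If $\ZF$ is consistent, then neither Hall's theorem nor the invariance of dimension implies $\BPI$ over $\ZF+\DC$.
\end{theorem}

Besides \cite{KTV}, the closest earlier work that we know is that of Larson and Zapletal \cite{LZ}.
They add perfect matchings for locally finite Borel graphs to Solovay's model while keeping other consequences of choice false.
Hall's theorem concerns families of arbitrary sets, and it allows an element to belong to infinitely many $S_i$.
The latter is the main difficulty, since the connected components of the problem then need not be wellorderable.

We work with a more general principle $\IM$ about \emph{independent matchings}, which is stated in Definition \ref{def IM}.
It follows from $\BPI$.
It implies Hall's theorem, Rado's theorem on independent transversals in matroids \cite{Rado42,Rado49} and the compactness principle behind Tutte's theorem for locally finite graphs \cite{Tut}.
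In Section \ref{section model}, we construct a model $N$ of $\ZF$ inside a c.c.c. extension of $L$.
We show in Lemma \ref{DC and KW} and Theorem \ref{IM holds}:

\begin{theorem}
\label{positive}
$N$ satisfies $\DC$, the Kinna--Wagner principle and $\IM$.
\end{theorem}

At the same time, the best known consequences of $\BPI$ fail in $N$.
We show in Theorems \ref{no order no measure} and \ref{no ultrafilters}:

\begin{theorem}
\label{negative}
The following statements hold in $N$:
\begin{parts}
\item Some partial order has no linear extension.
\item No finitely additive probability measure on $\cP(\omega)$ vanishes on all finite sets. In particular, the Hahn--Banach theorem fails.
\item Every ultrafilter on every set is principal.
\end{parts}
\end{theorem}

Theorem \ref{main} follows from these two results and Lemma \ref{IM basics}.
Remark \ref{infinite edges} shows that a slight strengthening of $\IM$ is already equivalent to $\BPI$.

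The proof of Theorem \ref{positive} shares its use of $\HOD_x$ with the method that Ikegami and Schlicht \cite[Section 3]{IS} use to preserve cardinals when forcing over choiceless models.
They reduce a problem to wellorderable data, run a $\ZFC$ argument in $\HOD_x$ for a finite parameter $x$, and take the least witness there.
Since the witnesses are obtained uniformly, they can be assembled without choice.
In their iteration theorem, the reduction is achieved by finite supports and the sunflower lemma.

We similarly sort the vertices of a matching problem by their finite supports and solve the piece with support $s$ in $\HOD_s$.
It has to be shown that this piece can do without vertices of other supports.
Sunflowers do not suffice for this, since a vertex that depends on a part of a petal has as many copies as the petal itself.
We use grids instead.
If $s$ has $k$ elements and each of them is replaced by $n$ copies, then a vertex with support $s$ gets $n^k$ copies, while a vertex that ignores some element of $s$ gets at most $n^{k-1}$.
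Hence vertices of the second kind are too scarce to help.

The model combines several known devices.
Continuity and least supports go back to Halpern and L\'evy \cite{HL}.
Mathias \cite{Mat} used a universal partial order to refute the order extension principle in a model where every set is linearly orderable.
We represent such an order by eventual domination in the manner of Hechler \cite{Hec}.
To obtain $\DC$, we use Pincus' idea \cite{Pin} of adding $\omega_1$ many layers, each of which enumerates the earlier ones; see also Holy and Schilhan \cite{HS}.
Models without nonprincipal ultrafilters were first obtained by Blass \cite{Bla} and, with $\DC$, by Pincus and Solovay \cite{PS}.
We prove all properties of $N$ directly.

\section{Preliminaries}

\subsection{Notation}

We work in $\ZF$.
The \emph{Kinna--Wagner principle} $\KW$ states that every set injects into the power set of an ordinal.
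It implies that every set can be linearly ordered.

Partial orders other than forcings are strict.
A function $f$ from a partial order $(u,\prec)$ to $\QQ$ is \emph{increasing} if $j\prec k$ implies $f(j)<f(k)$.
For $f,g\in\QQ^\omega$, write $f<^*g$ if $f(n)<g(n)$ for all but finitely many $n$.
A \emph{tuple} $\vec b=\langle b_j\mid j\in u\rangle$ is a function on a finite set $u\in L$.

$\OD_y$ denotes the class of sets that are definable from $y$ and ordinals, and $\HOD_y$ the class of sets that are hereditarily in $\OD_y$.
Fix a class function $\dd$, definable without parameters, such that
$$\OD_y=\{\dd(\xi,y)\mid \xi\in\Ord\}$$
for all $y$.
The \emph{index} of $x\in\OD_y$ is the least $\xi$ with $x=\dd(\xi,y)$.
Indices wellorder $\OD_y$ uniformly in $y$, and $\HOD_y$ is a transitive model of $\ZFC$ \cite[Chapter 13]{Jech}.

\subsection{Matroids and matchings}

A \emph{matroid} is a set $E$ with a \emph{rank function} $r\colon[E]^{<\omega}\to\omega$.
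This means that $r(Y)\leq|Y|$, that $r$ is monotone and that $r(Y\cup Z)+r(Y\cap Z)\leq r(Y)+r(Z)$.
A subset of $E$ is \emph{independent} if $r(Y)=|Y|$ for all its finite subsets $Y$.
The \emph{free} matroid on $E$ is given by $r(Y)=|Y|$.

For finite $Y,Z\subseteq E$, let $r(Y/Z):=r(Y\cup Z)-r(Z)$.
This is a rank function in $Y$, and it does not increase when $Z$ grows.
For any $W\subseteq E$, let
$$r(Y/W):=\min\{r(Y/Z)\mid Z\in[W]^{<\omega}\}.$$
For finitely many $Y$, the minimum is attained at a common $Z$, so this is again a rank function in $Y$.
Its independent sets are called \emph{independent over $W$}.
The following facts are immediate from the definitions:
\begin{enumerate}[label={\upshape(R\arabic*)},leftmargin=3pc]
\item\label{R1} A set that is independent over $W$ is disjoint from $W$.
\item\label{R2} If $Y$ is independent over $W$ and $Z\subseteq W$ is independent, then $Y\cup Z$ is independent.
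\item\label{R3} $r(\bigcup_{j<m}Y_j)\leq|\bigcup_{j<m}Z_j|+\sum_{j<m}r(Y_j/Z_j)$ for all finite sets $Y_j$ and $Z_j$.
\end{enumerate}

\begin{definition}
\label{def IM}
A \emph{matching problem} is a tuple $(E,r,H,X)$ such that $(E,r)$ is a matroid, $H$ is a set of finite subsets of $E$, and $X\subseteq E$ is a set each of whose elements belongs to only finitely many members of $H$.
We call the elements of $E$ \emph{vertices} and those of $H$ \emph{edges}.
\begin{parts}
\item A \emph{matching} is a set $M$ of pairwise disjoint edges. It \emph{covers} $F$ if $F\subseteq\bigcup M$.
\item A \emph{solution for $F\subseteq X$} is a matching $M$ that covers $F$ such that $\bigcup M$ is independent. A \emph{solution} is a solution for $X$.
\item The problem is \emph{finitely solvable} if there is a solution for each finite $F\subseteq X$.
\item $\IM$ states that every finitely solvable matching problem has a solution.
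\end{parts}
\end{definition}

Vertices outside $X$ may lie on infinitely many edges.
If $M$ is a solution for a finite set $F$, then the finitely many edges in $M$ that meet $F$ also form one.
Hence finite solvability is absolute between transitive models of $\ZF$.

\begin{lemma}
\label{IM basics}
$\BPI$ implies $\IM$, and $\IM$ implies the following statements:
\begin{parts}
\item\label{Rado} Rado's theorem: a family $\langle S_i\mid i\in J\rangle$ of finite subsets of a matroid has an injective choice function with independent range if $r(\bigcup_{i\in F}S_i)\geq|F|$ for all finite $F\subseteq J$.
\item\label{Hall} Hall's theorem.
\item\label{Tutte} A locally finite graph has a perfect matching if each finite set of vertices is covered by a matching.
\item\label{dimension} The invariance of dimension over every field.
\end{parts}
\end{lemma}
\begin{proof}
$\BPI$ implies that any product of nonempty finite discrete spaces is nonempty and compact.
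Given a finitely solvable problem, apply this to the sets $H_x:=\{e\in H\mid x\in e\}$ for $x\in X$.
For finite $F\subseteq X$, let $C_F$ be the set of $f\in\prod_{x\in X}H_x$ such that $f[F]$ is a solution for $F$.
These sets are closed and nonempty, and they shrink when $F$ grows.
If $f$ lies in all of them, then $f[X]$ is a solution.

\ref{Rado}:
Take the direct sum of the given matroid and the free matroid on a disjoint copy of $J$.
Let $X:=J$ and $H:=\{\{i,y\}\mid i\in J,\ y\in S_i\}$.
This problem is finitely solvable by Rado's theorem for finite families \cite{Rado42}, and a solution yields the required function.

\ref{Hall} is the case of \ref{Rado} for free matroids, and \ref{Tutte} is an instance of $\IM$ for free matroids.

\ref{dimension}:
Suppose that $B$ and $B'$ are bases.
For $b\in B$, let $S_b$ be the least subset of $B'$ whose span contains $b$.
Every finite $F\subseteq B$ is linearly independent and lies in the span of $\bigcup_{b\in F}S_b$, so $|F|\leq|\bigcup_{b\in F}S_b|$.
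Thus $B$ injects into $B'$ by \ref{Hall}.
The claim follows by symmetry and the Cantor--Bernstein theorem.
\end{proof}

The argument for \ref{dimension} also applies to transcendence bases.
The next lemma provides uniform witnesses as in \cite[Section 3]{IS}.

\begin{lemma}
\label{local solutions}
There is a class function, definable without parameters, that assigns a solution of $\mathfrak p$ to each pair $(y,\mathfrak p)$ such that $\mathfrak p\in\OD_y$ is a finitely solvable matching problem whose vertices all belong to $\OD_y$.
\end{lemma}
\begin{proof}
Replace each vertex by its index.
We obtain an isomorphic problem $\mathfrak p'\in\HOD_y$ on a set of ordinals, which is finitely solvable in $\HOD_y$.
Since $\HOD_y$ is a model of $\ZFC$, it contains a solution of $\mathfrak p'$ by Lemma \ref{IM basics}.
Take the one with least index and pull it back to $\mathfrak p$.
\end{proof}

\section{The model}
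\label{section model}

In this section, we define $N$ and show that each of its elements has a canonical finite support.

\subsection{The forcing}

The ground model is $L$.
For $\alpha<\omega_1$, let $I_\alpha:=\{\alpha\}\times\omega$ and $I_{<\alpha}:=\alpha\times\omega$, and let $I:=\omega_1\times\omega$.
For each $i\in I_\alpha$, we add a function $\omega\to\QQ$ and an enumeration of $I_{<\alpha}$.
The functions on each level represent a generic partial order.

\begin{definition}
Suppose that $\alpha<\omega_1$ and $u\in L$ is finite.
An \emph{$\alpha$-pattern on $u$} is a tuple $p=(u,\prec,\ell,t,e)$ such that:
\begin{conds}
\item $\prec$ is a partial order on $u$.
\item $\ell\in\omega$ and $t=\langle t_j\mid j\in u\rangle$ with $t_j\in\QQ^\ell$.
\item $e=\langle e_j\mid j\in u\rangle$, where each $e_j$ is a finite partial function from $\omega$ to $I_{<\alpha}$.
\end{conds}
We write $u^p$, $\prec^p$ and so on for the components.
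Let $q\leq p$ if:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item $u^p\subseteq u^q$, and $\prec^q$ agrees with $\prec^p$ on $u^p$.
\item $\ell^p\leq\ell^q$, and $t^p_j\subseteq t^q_j$ and $e^p_j\subseteq e^q_j$ for all $j\in u^p$.
\item $t^q_j(n)<t^q_k(n)$ whenever $j\prec^pk$ and $\ell^p\leq n<\ell^q$.
\end{enumerate}
\end{definition}

Thus $\prec^p$ is a promise about future values and does not constrain $t^p$.
For $v\subseteq u^p$, let $p\res v$ denote the restriction of $p$ to $v$, with the same length $\ell^p$.
For an injective function $\iota$ on $u^p$, let $\iota(p)$ denote the copy of $p$ on $\iota[u^p]$.

Let $\PP_\alpha$ be the set of $\alpha$-patterns on subsets of $I_\alpha$.
Its largest element is the pattern on $\emptyset$ of length $0$.
Let $\PP$ be the finite support product of the forcings $\PP_\alpha$ for $\alpha<\omega_1$.
Since each $\PP_\alpha$ is countable, $\PP$ is c.c.c.

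\begin{lemma}\
\label{amalgamation}
\begin{parts}
\item\label{amalgamation 1} If $(u,\prec)$ is a finite partial order and $v\subseteq u$, then every increasing function $v\to\QQ$ extends to an increasing function $u\to\QQ$.
\item\label{amalgamation 2} Suppose that $p,q\in\PP_\alpha$ and $v=u^p\cap u^q$. If $q\leq p\res v$, then $p$ and $q$ are compatible.
\end{parts}
\end{lemma}
\begin{proof}
\ref{amalgamation 1}:
Add one point $j$ at a time.
By transitivity, all values assigned below $j$ are smaller than all values assigned above $j$.
Take a rational number between them.

\ref{amalgamation 2}:
Let $\prec$ be the transitive closure of ${\prec^p}\cup{\prec^q}$.
In a path between two points of $u^p$, every excursion through $u^q\setminus v$ begins and ends in $v$, so it can be replaced by a single $\prec^p$-step.
Hence $\prec$ agrees with $\prec^p$ on $u^p$.
Similarly, it agrees with $\prec^q$ on $u^q$.
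In particular, it is a partial order.

We define a pattern on $u^p\cup u^q$ with order $\prec$ and length $\ell^q$.
On $u^q$, use the data of $q$.
For $j\in u^p\setminus v$, keep $e^p_j$ and lengthen $t^p_j$ as follows.
If $\ell^p\leq n<\ell^q$, then $k\mapsto t^q_k(n)$ is $\prec^p$-increasing on $v$, and we extend it to a $\prec^p$-increasing function on $u^p$ by \ref{amalgamation 1}.
The resulting pattern is below both $p$ and $q$.
\end{proof}

By \ref{amalgamation 1}, every pattern has extensions of any greater length.

Fix a $\PP$-generic filter $G$ over $L$ and let $G_\alpha:=\{p(\alpha)\mid p\in G\}$.
From now on, we work in $L[G]$.
For $i\in I_\alpha$, let $h_i$ and $f_i$ be the unions of the functions $t^p_i$ and $e^p_i$, respectively, for $p\in G_\alpha$ with $i\in u^p$.
By density, $h_i\in\QQ^\omega$, and $f_i$ is a surjection from $\omega$ onto $I_{<\alpha}$ if $\alpha>0$.
If $\alpha=0$, then $f_i$ is empty.
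By recursion on $\alpha$, define the \emph{generators}
$$a_i:=\bigl(h_i,\langle a_{f_i(n)}\mid n\in\dom(f_i)\rangle\bigr).$$
We write $a=(h_a,g_a)$ for a generator $a$, and $a<^*b$ for $h_a<^*h_b$.
Let
$$A_\alpha:=\{a_i\mid i\in I_\alpha\},\qquad A_{<\alpha}:=\bigcup_{\beta<\alpha}A_\beta,\qquad A:=A_{<\omega_1},\qquad \vec A:=\langle A_\alpha\mid\alpha<\omega_1\rangle.$$
Note that $g_a$ enumerates $A_{<\alpha}$ for each $a\in A_\alpha$.

A permutation $\pi\in L$ of $I$ is \emph{level preserving} if $\pi[I_\alpha]=I_\alpha$ for all $\alpha$.
It acts on each $\PP_\alpha$, and hence on $\PP$, by moving a pattern $p$ to $\pi[u^p]$ and composing each $e^p_j$ with $\pi$.
By induction on $\alpha$, the generator $a_{\pi(i)}$ computed from $\pi[G]$ equals the generator $a_i$ computed from $G$.
In particular, both filters yield the same sequence $\vec A$.
Using the canonical names, we thus have
\begin{equation}
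\label{symmetry}
p\Vdash\varphi(\dot a_{i_0},\dots,\dot a_{i_m})\ \Longleftrightarrow\ \pi(p)\Vdash\varphi(\dot a_{\pi(i_0)},\dots,\dot a_{\pi(i_m)})
\end{equation}
for every formula $\varphi$ whose further parameters are ordinals and $\vec A$.

\subsection{Realising patterns}

\begin{definition}
\label{def realise}
A tuple $\vec b=\langle b_j\mid j\in u\rangle$ of distinct elements of $A_\alpha$ \emph{realises} an $\alpha$-pattern $\tau=(u,\prec,\ell,t,e)$ if for all $j,k\in u$:
\begin{conds}
\item $t_j\subseteq h_{b_j}$, and $g_{b_j}(n)=a_{e_j(n)}$ for all $n\in\dom(e_j)$.
\item $j\prec k$ if and only if $b_j<^*b_k$.
\item If $j\prec k$, then $h_{b_j}(n)<h_{b_k}(n)$ for all $n\geq\ell$.
\end{conds}
\end{definition}

The set of realisations of $\tau$ is definable from $\vec A$, ordinals and the finitely many generators $a_{e_j(n)}\in A_{<\alpha}$.

\begin{lemma}\
\label{generic}
\begin{parts}
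\item\label{generic 1} The functions $h_i$ for $i\in I_\alpha$ are distinct, and the generators $a_i$ for $i\in I$ are distinct.
\item\label{generic 2} Suppose that $\tau$ is an $\alpha$-pattern on $u$ and $\iota\colon u\to I_\alpha$ is injective. Then $\iota(\tau)\in G_\alpha$ if and only if $\langle a_{\iota(j)}\mid j\in u\rangle$ realises $\tau$.
\end{parts}
\end{lemma}
\begin{proof}
Suppose that $p\in G_\alpha$ and $i,j\in u^p$ are distinct with $i\not\prec^pj$.
For every $q\leq p$, Lemma \ref{amalgamation} \ref{amalgamation 1} provides a $\prec^q$-increasing function whose value at $j$ is below its value at $i$.
By density, $h_j(n)<h_i(n)$ for infinitely many $n$.

\ref{generic 1}:
The first claim follows from this observation.
If $\beta<\alpha$, then each $b\in A_\beta$ lies in the transitive closure of each $a\in A_\alpha$, so $a\neq b$.

\ref{generic 2}:
Let $p:=\iota(\tau)$.
If $p\in G_\alpha$, then (a) and (c) of Definition \ref{def realise} are clear, and (b) follows from (c) and the above observation.
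Conversely, suppose that the tuple realises $\tau$.
Take $q\in G_\alpha$ with $u^p\subseteq u^q$, $\ell^p\leq\ell^q$ and $\dom(e^p_i)\subseteq\dom(e^q_i)$ for all $i\in u^p$.
Since $\langle a_i\mid i\in u^q\rangle$ realises $q$, we have $q\leq p$.
\end{proof}

\begin{lemma}
\label{extension}
Suppose that $\tau$ is an $\alpha$-pattern on $u$ and $v\subseteq u$.
Every realisation of $\tau\res v$ extends to a realisation of $\tau$.
In particular, $\tau$ has a realisation.
\end{lemma}
\begin{proof}
Suppose that $\langle a_{\iota(j)}\mid j\in v\rangle$ realises $\tau\res v$, so that $p:=\iota(\tau\res v)\in G_\alpha$.
Given $q\leq p$, extend $\iota$ to an injective function $\iota'\colon u\to I_\alpha$ that sends $u\setminus v$ outside $u^q$.
Then $\iota'(\tau)$ is compatible with $q$ by Lemma \ref{amalgamation} \ref{amalgamation 2}.
By density, $\iota'(\tau)\in G_\alpha$ for some injective $\iota'\supseteq\iota$.
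Now apply Lemma \ref{generic}.
\end{proof}

We need two consequences of this.
The first one drives the counting argument in Section \ref{section matchings}, and the second one yields least supports.

\begin{lemma}
\label{grid}
Suppose that $\tau$ is an $\alpha$-pattern on $u$ and $n\geq1$.
There are pairwise disjoint sets $B_j\subseteq A_\alpha$ of size $n$ for $j\in u$ such that every element of $\prod_{j\in u}B_j$ realises $\tau$.
\end{lemma}
\begin{proof}
Order $u\times n$ by letting $(j,m)$ be below $(k,m')$ if and only if $j\prec^\tau k$.
Assign $t^\tau_j$ and $e^\tau_j$ to each $(j,m)$.
This is a pattern of length $\ell^\tau$.
Take a realisation $\vec b$ and let $B_j:=\{b_{(j,m)}\mid m<n\}$.
\end{proof}

\begin{lemma}
\label{twins}
Suppose that $\tau$ is an $\alpha$-pattern on $u$ and $j\in v\subseteq u$.
If $\vec b$ and $\vec b'$ realise $\tau\res v$ and agree on $v\setminus\{j\}$, then there is a tuple $\vec c$ on $u\setminus v$ such that both $\vec b\cup\vec c$ and $\vec b'\cup\vec c$ realise $\tau$.
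\end{lemma}
\begin{proof}
By Lemma \ref{extension}, we can assume $b_j\neq b'_j$.
Write $\tau=(u,\prec,\ell,t,e)$.
Take a new index $j'$ and let $u':=u\cup\{j'\}$, $v':=v\cup\{j'\}$ and $b_{j'}:=b'_j$.
Extend $\prec$ to a partial order $\prec_0$ on $u'$ in which $j'$ is incomparable with $j$ and is related to all other points as $j$ is.
Obtain $\prec_1$ from $\prec_0$ by relating $j$ and $j'$ as $b_j$ and $b_{j'}$ are related by $<^*$.
This is again a partial order.
Take $\ell'\geq\ell$ such that if $b_j$ and $b_{j'}$ are $<^*$-comparable, then the corresponding inequality holds at all $n\geq\ell'$.

For $k\in v'$, let $t'_k:=h_{b_k}\res\ell'$.
If $\ell\leq n<\ell'$, then $k\mapsto t'_k(n)$ is $\prec_0$-increasing on $v'$, since both $\vec b$ and $\vec b'$ realise $\tau\res v$.
By Lemma \ref{amalgamation} \ref{amalgamation 1}, we can extend each $t_k$ for $k\in u\setminus v$ to some $t'_k\in\QQ^{\ell'}$ such that these functions become $\prec_0$-increasing on $u'$.
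Let $e'$ extend $e$ by $e'_{j'}:=e_j$, and let $\tau':=(u',\prec_1,\ell',t',e')$.

The tuple $\langle b_k\mid k\in v'\rangle$ realises $\tau'\res v'$.
By Lemma \ref{extension}, some tuple $\vec c$ on $u\setminus v$ completes it to a realisation of $\tau'$.
Then $\vec b\cup\vec c$ and $\vec b'\cup\vec c$ realise $\tau$.
Indeed, the required inequalities hold for $\ell\leq n<\ell'$ by the choice of $t'$, and for $n\geq\ell'$ because $\tau'$ is realised.
\end{proof}

The next lemma is the version for $\PP$ of the continuity lemma in \cite{HL}.

\begin{lemma}
\label{continuity}
Suppose that $\varphi(x)$ is a formula whose parameters are ordinals, $\vec A$ and finitely many elements of $A_{<\alpha}$.
Suppose that $\vec b$ is a tuple of distinct elements of $A_\alpha$ and $\varphi(\vec b)$ holds in $L[G]$.
Then $\vec b$ realises an $\alpha$-pattern $\tau$ such that $\varphi(\vec c)$ holds for all realisations $\vec c$ of $\tau$.
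\end{lemma}
\begin{proof}
After reindexing, we can assume $\vec b=\langle a_i\mid i\in v\rangle$ for some $v\subseteq I_\alpha$.
Let $\psi$ be the statement $\varphi(\langle\dot a_i\mid i\in v\rangle)$ of the forcing language, with canonical names for the parameters.
Take $p\in G$ with $p\Vdash\psi$ and $v\subseteq u^{p(\alpha)}$, and let $\tau:=p(\alpha)\res v$.
Let $p^-$ be the condition that agrees with $p$ below $\alpha$, equals $\tau$ at $\alpha$ and is trivial above $\alpha$.

\begin{claim*}
$p^-\Vdash\psi$.
\end{claim*}
\begin{proof}
Otherwise some $q\leq p^-$ forces $\neg\psi$.
We can assume $\ell^{q(\beta)}\geq\ell^{p(\beta)}$ for all $\beta$.
Take a level preserving permutation $\pi$ that fixes $I_{<\alpha}\cup v$ pointwise and moves $u^{p(\beta)}\setminus v$ outside $u^{q(\beta)}$ for all $\beta\geq\alpha$.
Then $\pi(p)\Vdash\psi$ by \eqref{symmetry}.
For $\beta<\alpha$, we have $q(\beta)\leq p(\beta)=\pi(p)(\beta)$.
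Moreover, $\pi(p)(\alpha)\res v=\tau$.
Hence $\pi(p)(\beta)$ and $q(\beta)$ are compatible for all $\beta\geq\alpha$ by Lemma \ref{amalgamation} \ref{amalgamation 2}.
Thus $\pi(p)$ and $q$ are compatible, a contradiction.
\end{proof}

$\vec b$ realises $\tau$ by Lemma \ref{generic}.
Suppose that $\vec c=\langle a_{\iota(i)}\mid i\in v\rangle$ realises $\tau$.
Extend $\iota$ to a permutation $\pi\in L$ of $I$ that is the identity outside $I_\alpha$.
Then $\pi(p^-)$ agrees with $p$ below $\alpha$, equals $\iota(\tau)$ at $\alpha$ and is trivial above $\alpha$.
So $\pi(p^-)\in G$ by Lemma \ref{generic}, and $\varphi(\vec c)$ follows from the claim and \eqref{symmetry}.
\end{proof}

\subsection{Supports}

From now on, $\vec A$ is allowed as a parameter in all definitions.
Thus for finite $s\subseteq A$, we write $\OD_s$ and $\HOD_s$ for $\OD_{(\vec A,s)}$ and $\HOD_{(\vec A,s)}$, computed in $L[G]$.
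Similarly, $\dd(\xi,\vec b,\vec w)$ abbreviates $\dd(\xi,(\vec A,\vec b,\vec w))$, and likewise with one tuple.

$A$ is linearly ordered first by levels and then by the lexicographic order of the functions $h_a$.
Hence definability from $s$ is the same as definability from its elements, or from any tuple that enumerates it.
Since $g_a$ enumerates $A_{<\alpha}$, we have
\begin{equation}
\label{lower levels}
A_{<\alpha}\subseteq\OD_{\{a\}}\quad\text{for all }a\in A_\alpha.
\end{equation}

\begin{definition}
$N$ is the class of all $x\in L[G]$ such that each element of the transitive closure of $\{x\}$ belongs to $\OD_s$ for some finite $s\subseteq A$.
\end{definition}

As usual, $N$ is a transitive model of $\ZF$ \cite[Chapter 13]{Jech}.
It contains $\vec A$ and all generators.
Any subset of $N$ that belongs to some $\OD_s$ is an element of $N$.

We call a finite set $s\subseteq A_\alpha$ an \emph{$\alpha$-support} of $x$ if $x\in\OD_{s\cup w}$ for some finite $w\subseteq A_{<\alpha}$.

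\begin{lemma}
\label{least support}
If $x$ has an $\alpha$-support, then it has a least one with respect to inclusion.
\end{lemma}
\begin{proof}
It suffices to show that if $s$ and $s'$ are $\alpha$-supports of $x$ and $a\in s\setminus s'$, then $s\setminus\{a\}$ is an $\alpha$-support of $x$.
An $\alpha$-support of minimal size is then contained in all others.

Let $\vec b=\langle b_k\mid k\in u\rangle$ enumerate $s\cup s'$ without repetitions.
Let $v$ and $v'$ be the sets of indices of $s$ and $s'$, and let $j\in v\setminus v'$ be the index of $a$.
There are ordinals $\xi$, $\eta$ and a tuple $\vec w$ in $A_{<\alpha}$ with
$$x=\dd(\xi,\vec b\res v,\vec w)=\dd(\eta,\vec b\res v',\vec w).$$
By Lemma \ref{continuity}, $\vec b$ realises a pattern $\tau$ such that the second equation holds for all realisations of $\tau$ in place of $\vec b$.

Suppose that $\vec b'$ realises $\tau\res v$ and agrees with $\vec b$ on $v\setminus\{j\}$.
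By Lemma \ref{twins}, there is some $\vec c$ such that $(\vec b\res v)\cup\vec c$ and $\vec b'\cup\vec c$ both realise $\tau$.
These two tuples agree on $v'$, since $j\notin v'$.
Hence
$$\dd(\xi,\vec b',\vec w)=\dd(\xi,\vec b\res v,\vec w)=x.$$
So $x$ is the common value of $\dd(\xi,\vec b',\vec w)$ for all such $\vec b'$.
This defines $x$ from ordinals, $s\setminus\{a\}$ and finitely many elements of $A_{<\alpha}$.
\end{proof}

\begin{definition}
For $x\in N$, the \emph{level} $\lev(x)$ is the least $\alpha$ such that $x$ has an $\alpha$-support.
The \emph{support} $\supp(x)$ is the least $\lev(x)$-support of $x$.
\end{definition}

Both functions are definable from $\vec A$.
Note that $\emptyset$ is an $\alpha$-support of $x$ for all $\alpha>\lev(x)$.

\begin{lemma}
\label{support facts}
Suppose that $x\in N$ and $s\subseteq A$ is finite.
\begin{parts}
\item\label{support 1} $x\in\OD_{\supp(x)}$. If $\lev(x)>0$, then $\supp(x)\neq\emptyset$.
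\item\label{support 2} If $s\subseteq A_\alpha$ and $x\in\OD_s$, then either $\lev(x)<\alpha$, or $\lev(x)=\alpha$ and $\supp(x)\subseteq s$.
\item\label{support 3} There is an injective class function $N\to\Ord\times(2^\omega)^N$ that is definable from $\vec A$.
\item\label{support 4} If $S\in\OD_s$ is a finite subset of $N$, then $S\subseteq\OD_s$.
\end{parts}
\end{lemma}
\begin{proof}
\ref{support 1}:
If $\supp(x)\neq\emptyset$, use \eqref{lower levels}.
Otherwise $x\in\OD_w$ for some finite $w\subseteq A_{<\lev(x)}$.
If $w$ were nonempty, then $x$ would have a $\beta$-support for the largest $\beta$ with $w\cap A_\beta\neq\emptyset$, although $\beta<\lev(x)$.
So $x\in\OD_\emptyset$ and $\lev(x)=0$.

\ref{support 2}:
$s$ is an $\alpha$-support of $x$.

\ref{support 3}:
$x$ is determined by $\lev(x)$, the finite set $\{h_a\mid a\in\supp(x)\}$ and the index of $x$ in $\OD_{\supp(x)}$.
The two ordinals can be coded by one.
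The finite set, listed in lexicographic order, can be coded by an element of $2^\omega$ in $N$.

\ref{support 4}:
By \ref{support 3}, $N$ has a linear order that is definable from $\vec A$.
Each element of $S$ is definable from $S$ by its position in this order.
\end{proof}

\begin{lemma}
\label{DC and KW}
$N$ satisfies $\KW$ and $\DC$.
\end{lemma}
\begin{proof}
The restriction of the function in Lemma \ref{support facts} \ref{support 3} to any set in $N$ belongs to $N$.
This yields $\KW$.

For $\DC$, suppose that $R\in N$ is a relation on a nonempty set $Y\in N$ in which every point has a successor.
Take an $R$-chain $\langle y_n\mid n\in\omega\rangle$ in $L[G]$.
Since $\PP$ preserves $\omega_1$, some $\alpha<\omega_1$ is above the levels of $Y$, $R$ and all $y_n$.
Fix $a\in A_\alpha$.
By \eqref{lower levels}, all these sets belong to $\OD_{\{a\}}$.

Let $Y'$ be the set of points at which some infinite $R$-chain in $L[G]$ with all terms in $Y\cap\OD_{\{a\}}$ begins.
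Then $Y'\in\OD_{\{a\}}$ is nonempty, and each of its points has a successor in $Y'$.
Start at the point of $Y'$ with least index and always pass to the successor in $Y'$ with least index.
The resulting chain belongs to $\OD_{\{a\}}$ and hence to $N$.
\end{proof}

\section{Compactness principles}

We now show that $\IM$ holds in $N$, while several other consequences of $\BPI$ fail.

\subsection{Independent matchings}
\label{section matchings}

\begin{theorem}
\label{IM holds}
$N$ satisfies $\IM$.
\end{theorem}
\begin{proof}
Suppose that $\mathfrak p=(E,r,H,X)\in N$ is a finitely solvable matching problem and let $\gamma:=\lev(\mathfrak p)$.
We first record that
\begin{equation}
\label{neighbours}
\text{if }\mathfrak p\in\OD_s\text{ and }x\in X\cap\OD_s,\text{ then every edge containing $x$ is a subset of }\OD_s.
\end{equation}
This holds by Lemma \ref{support facts} \ref{support 4}, since the union of these edges is a finite set in $\OD_s$.

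We now split $\mathfrak p$ into pieces.
Let $E_\low$ be the set of vertices of level ${\leq}\gamma$.
Let $\mathcal S$ be the set of nonempty finite sets $s$ with $s\subseteq A_\alpha$ for some $\alpha>\gamma$.
For such $s$ and $\alpha$, let
\begin{align*}
E_s&:=\{y\in E\mid\supp(y)=s\},\\
W_s&:=\{y\in E\mid\lev(y)<\alpha,\text{ or }\lev(y)=\alpha\text{ and }s\not\subseteq\supp(y)\}.
\end{align*}
$E_\low$ and the sets $E_s$ for $s\in\mathcal S$ partition $E$ by Lemma \ref{support facts} \ref{support 1}.
Let $\mathfrak p_\low$ be the problem with vertex set $E_\low$, rank function $r$, the edges contained in $E_\low$, and $X\cap E_\low$ as the set to be covered.
Define $\mathfrak p_s$ in the same way from $E_s$, but with the rank function $r(\,\cdot\,/W_s)$.

Fix some $a\in A_{\gamma+1}$.
By \eqref{lower levels}, $\mathfrak p_\low$ and all its vertices belong to $\OD_{\{a\}}$.
By \eqref{neighbours}, every edge that meets $X\cap E_\low$ is contained in $E_\low$.
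Hence $\mathfrak p_\low$ is finitely solvable.

For each $s\in\mathcal S$, we have $\mathfrak p\in\OD_s$ by \eqref{lower levels}.
So $\mathfrak p_s$ and all its vertices belong to $\OD_s$.
By \eqref{neighbours} and Lemma \ref{support facts} \ref{support 2},
\begin{equation}
\label{two kinds}
\text{every edge that meets }X\cap E_s\text{ is contained in }E_s\cup W_s.
\end{equation}

\begin{claim*}
$\mathfrak p_s$ is finitely solvable for each $s\in\mathcal S$.
\end{claim*}
\begin{proof}
Suppose that $s\subseteq A_\alpha$ and that $\mathfrak p_s$ has no solution for some finite $F\subseteq X\cap E_s$.
Call a matching of $\mathfrak p$ \emph{tight for $F$} if it covers $F$ and all its edges meet $F$.
There are only finitely many such matchings, and each of them is finite.

If $M$ is tight for $F$, then $\bigcup M$ is not independent over $W_s$.
Otherwise $\bigcup M\subseteq E_s$ by \eqref{two kinds} and \ref{R1}, so $M$ would be a solution for $F$ in $\mathfrak p_s$.
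Hence there is a single finite set $Z\subseteq W_s$ such that $r(\bigcup M/Z)<|\bigcup M|$ for all $M$ that are tight for $F$.

Each $z\in Z$ has an $\alpha$-support that does not contain $s$.
Let $\vec b=\langle b_j\mid j\in u\rangle$ enumerate the union of $s$ and these supports without repetitions.
Let $v\subseteq u$ be the set of indices of $s$ and $k:=|v|\geq1$.
Take a tuple $\vec w$ in $A_{<\alpha}$ from which $\mathfrak p$ is definable, ordinals $\xi$ and $\xi_z$, and sets $u_z\subseteq u$ with $v\not\subseteq u_z$ such that
$$F=\dd(\xi,\vec b\res v)\quad\text{and}\quad z=\dd(\xi_z,\vec b\res u_z,\vec w)\text{ for all }z\in Z.$$
For any tuple $\vec c=\langle c_j\mid j\in u\rangle$ of distinct elements of $A_\alpha$, let
$$s(\vec c):=\{c_j\mid j\in v\},\qquad F(\vec c):=\dd(\xi,\vec c\res v),\qquad Z(\vec c):=\{\dd(\xi_z,\vec c\res u_z,\vec w)\mid z\in Z\}.$$
The following statements hold for $\vec c=\vec b$:
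\begin{conds}
\item $F(\vec c)$ is a finite subset of $X\cap E_{s(\vec c)}$, and $Z(\vec c)\subseteq E$.
\item $r(\bigcup M/Z(\vec c))\leq|\bigcup M|-1$ for every matching $M$ that is tight for $F(\vec c)$.
\end{conds}
Their only parameters besides $\vec c$ are ordinals, $\vec A$ and $\vec w$.
By Lemma \ref{continuity}, they hold for all realisations $\vec c$ of some $\alpha$-pattern $\tau$ on $u$.

Take $n>|Z|$ and sets $B_j$ for $\tau$ and $n$ as in Lemma \ref{grid}.
Shrink $B_j$ to a singleton for each $j\in u\setminus v$ and let $B:=\prod_{j\in u}B_j$.
Then $|B|=n^k$, and the sets $s(\vec c)$ for $\vec c\in B$ are distinct sets of size $k$.
Since each $u_z$ omits an element of $v$, there are at most $n^{k-1}$ restrictions of elements of $B$ to $u_z$.
Therefore
\begin{equation}
\label{few}
\Bigl|\bigcup_{\vec c\in B}Z(\vec c)\Bigr|\leq|Z|\cdot n^{k-1}<n^k.
\end{equation}

By (a) and finite solvability, $\mathfrak p$ has a solution $M$ for $\bigcup_{\vec c\in B}F(\vec c)$.
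For $\vec c\in B$, let $U(\vec c)$ be the union of the edges in $M$ that meet $F(\vec c)$.
These edges form a matching that is tight for $F(\vec c)$.

No edge meets both $F(\vec c)$ and $F(\vec c\,')$ for distinct $\vec c,\vec c\,'\in B$.
Otherwise some vertex with support $s(\vec c\,')$ would belong to $\OD_{s(\vec c)}$ by (a) and \eqref{neighbours}, and Lemma \ref{support facts} \ref{support 2} would give $s(\vec c\,')\subseteq s(\vec c)$.
Since $M$ is a matching, the sets $U(\vec c)$ are thus pairwise disjoint.
Their union $U$ is finite and independent.
By \ref{R3}, (b) and \eqref{few},
$$|U|=r(U)\leq\Bigl|\bigcup_{\vec c\in B}Z(\vec c)\Bigr|+\sum_{\vec c\in B}r\bigl(U(\vec c)/Z(\vec c)\bigr)<n^k+\sum_{\vec c\in B}\bigl(|U(\vec c)|-1\bigr)=|U|.$$
This is a contradiction.
\end{proof}

Apply Lemma \ref{local solutions} in $L[G]$ to $\mathfrak p_\low$ with the parameter $(\vec A,\{a\})$, and to each $\mathfrak p_s$ with the parameter $(\vec A,s)$.
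We obtain solutions $M_\low$ and $M_s$.
Let
$$M:=M_\low\cup\bigcup_{s\in\mathcal S}M_s.$$
Since the solutions were obtained uniformly, $M$ is definable from $\vec A$, $a$ and $\mathfrak p$.
As $M\subseteq H$, we have $M\in N$.
Since the pieces partition $E$, $M$ is a matching that covers $X$.

It remains to show that every finite $U\subseteq\bigcup M$ is independent.
We use induction on $|U|$.
If $U\subseteq E_\low$, this holds by the choice of $M_\low$.
Otherwise let $\alpha>\gamma$ be the largest level of an element of $U$.
Among the supports of elements of $U$ of level $\alpha$, take one of maximal size and call it $s$.
Then $U\setminus E_s\subseteq W_s$.
The set $U\setminus E_s$ is independent by the inductive hypothesis, and $U\cap E_s\subseteq\bigcup M_s$ is independent over $W_s$.
Hence $U$ is independent by \ref{R2}.
\end{proof}

\begin{remark}
\label{infinite edges}
It is essential that edges are finite.
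If infinite edges are allowed in Definition \ref{def IM}, then the resulting principle is equivalent to $\BPI$, even for free matroids.
It still follows from $\BPI$ as in Lemma \ref{IM basics}.
Conversely, take a graph with vertex set $X$ and edge set $\Gamma$, where we assume that $X$ and $\Gamma\times3$ are disjoint.
For $x\in X$ and $c<3$, form the edge
$$\{x\}\cup\{(\varepsilon,c)\mid x\in\varepsilon\in\Gamma\}.$$
Each $x\in X$ lies on at most three of these edges.
A set $F\subseteq X$ is covered by a matching if and only if the subgraph induced on $F$ is $3$-colourable.
So $\BPI$ follows by L\"auchli's theorem \cite{Lau}.
\end{remark}

\subsection{Linear extensions and measures}

Both obstructions in this section come from the same finite partial order.
A related obstruction underlies the result of Kechris and Soki\'c \cite{KS} that the automorphism group of the random partial order is not amenable.

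\begin{lemma}
\label{crown}
Suppose that $\varphi(x,y)$ is a formula with parameters as in Lemma \ref{continuity}.
Suppose that $a,b\in A_\alpha$ are distinct and $<^*$-incomparable, and that $\varphi(a,b)$ holds.
Then there are $a^k,b^k\in A_\alpha$ for $k<3$ such that $\varphi(a^k,b^k)$ holds for all $k$, and $b^k<^*a^l$ for all $k\neq l$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{continuity} to $\langle a,b\rangle$.
We obtain a pattern $\tau$ on $\{0,1\}$ with the empty order.
Order $\{0,1\}\times3$ by putting $(1,k)$ below $(0,l)$ for $k\neq l$, with no other relations.
Assign $t^\tau_j$ and $e^\tau_j$ to each $(j,k)$.
This pattern has a realisation $\vec c$ by Lemma \ref{extension}.
Let $a^k:=c_{(0,k)}$ and $b^k:=c_{(1,k)}$.
Each pair $\langle a^k,b^k\rangle$ realises $\tau$.
\end{proof}

Every $A_\alpha$ contains two distinct incomparable elements by Lemma \ref{extension}.

\begin{theorem}
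\label{no order no measure}
The following statements hold in $N$:
\begin{parts}
\item\label{no order} The partial order $(A,<^*)$ has no linear extension.
\item\label{no measure} No finitely additive probability measure on $\cP(\omega)$ vanishes on all finite sets. In particular, the Hahn--Banach theorem fails.
\end{parts}
\end{theorem}
\begin{proof}
\ref{no order}:
Suppose that ${\lhd}\in N$ is a linear extension and take $\alpha>\lev(\lhd)$.
There are incomparable $a,b\in A_\alpha$ with $a\lhd b$.
Lemma \ref{crown} yields the cycle
$$a^0\lhd b^0\lhd a^1\lhd b^1\lhd a^0.$$

\ref{no measure}:
Suppose that $m\in N$ is such a measure and take $\alpha>\lev(m)$.
For $a,b\in A$, let
$$Y(a,b):=\{n\in\omega\mid h_a(n)\leq h_b(n)\}\in N.$$
Since $Y(a,b)\cup Y(b,a)=\omega$, there are distinct incomparable $a,b\in A_\alpha$ with $m(Y(a,b))\geq\frac12$.
By Lemma \ref{crown}, there are three pairs with $m(Y(a^k,b^k))\geq\frac12$ and $b^k<^*a^l$ for $k\neq l$.
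If $k\neq l$, then a sufficiently large $n\in Y(a^k,b^k)\cap Y(a^l,b^l)$ would satisfy
$$h_{a^k}(n)\leq h_{b^k}(n)<h_{a^l}(n)\leq h_{b^l}(n)<h_{a^k}(n).$$
So the three sets $Y(a^k,b^k)$ have pairwise finite intersections, and their union has measure at least $\frac32$.
This is impossible.

Finally, the Hahn--Banach theorem provides a linear functional on $\ell^\infty$ that is dominated by $\limsup$.
Its values at characteristic functions would form a measure as above.
\end{proof}

\subsection{Ultrafilters}

The next result follows from the previous one by a standard argument, compare \cite{Bla}.

\begin{theorem}
\label{no ultrafilters}
In $N$, every ultrafilter is principal.
\end{theorem}
\begin{proof}
Work in $N$ and suppose that $U$ is a nonprincipal ultrafilter.
By Theorem \ref{no order no measure} \ref{no measure}, there is no nonprincipal ultrafilter on $\omega$.
Hence $U$ is closed under countable intersections.
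By Lemma \ref{support facts} \ref{support 3}, we can assume that $U$ is an ultrafilter on $\lambda\times2^\omega$ for some ordinal $\lambda$.
For each $n$, $U$ decides the $n$th digit of the second coordinate.
So $\lambda\times\{x\}\in U$ for some $x\in2^\omega$, and $U$ induces a nonprincipal countably complete ultrafilter $U'$ on $\lambda$.
Then $L[U']$ has a measurable cardinal, so $0^\sharp$ exists in $L[G]$.
This is impossible in a set generic extension of $L$.
\end{proof}

\section{Open problems}

The proof of Theorem \ref{IM holds} relies on two properties of $N$, canonical supports and grids.
The Kinna--Wagner principle reflects only the first of them, and we do not know whether it is sufficient.

\begin{problem}
Does $\ZF+\DC+\KW$ prove Hall's theorem?
\end{problem}

All principles in Lemma \ref{IM basics} other than $\BPI$ hold in $N$, so this model does not distinguish between them.

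\begin{problem}
Does Hall's theorem imply Rado's theorem, or even $\IM$?
Does the invariance of dimension imply Hall's theorem?
\end{problem}

We refuted $\BPI$ in $N$ by means of a partial order, which also destroys the Hahn--Banach theorem.
Other generic structures may behave differently.
The arguments in Section \ref{section matchings} apply whenever the analogues of Lemmas \ref{grid}, \ref{twins} and \ref{continuity} hold.

\begin{problem}
Does the conjunction of $\IM$, the Hahn--Banach theorem and the order extension principle imply $\BPI$?
\end{problem}

Finally, the proof of $\DC$ uses that $\PP$ has finite conditions and preserves $\omega_1$.
It would be interesting to know whether Theorem \ref{main} holds with $\DC_\kappa$ in place of $\DC$ for each uncountable cardinal $\kappa$.

\begin{thebibliography}{99}

\bibitem{Bla} A.~Blass, \emph{A model without ultrafilters}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{25} (1977), 329--331.

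\bibitem{Cow} R.~H.~Cowen, \emph{Two hypergraph theorems equivalent to BPI}, Notre Dame J. Formal Logic \textbf{31} (1990), 232--240.

\bibitem{MHall} M.~Hall, Jr., \emph{Distinct representatives of subsets}, Bull. Amer. Math. Soc. \textbf{54} (1948), 922--926.

\bibitem{PHall} P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{HV} P.~R.~Halmos and H.~E.~Vaughan, \emph{The marriage problem}, Amer. J. Math. \textbf{72} (1950), 214--215.

\bibitem{Hal} J.~D.~Halpern, \emph{Bases in vector spaces and the axiom of choice}, Proc. Amer. Math. Soc. \textbf{17} (1966), 670--673.

\bibitem{HL} J.~D.~Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem{Hec} S.~H.~Hechler, \emph{On the existence of certain cofinal subsets of ${}^\omega\omega$}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part II, Amer. Math. Soc., 1974, 155--173.

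\bibitem{HS} P.~Holy and J.~Schilhan, \emph{The ordering principle and the axiom of dependent choice}, preprint.

\bibitem{HR} P.~Howard and J.~E.~Rubin, \emph{Consequences of the axiom of choice}, Math. Surveys Monogr. 59, Amer. Math. Soc., 1998.

\bibitem{IS} D.~Ikegami and P.~Schlicht, \emph{Forcing over choiceless models and generic absoluteness}, arXiv preprint, 2022.

\bibitem{Jech} T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{KTV} T.~K\'atay, L.~M.~T\'oth and Z.~Vidny\'anszky, \emph{The CSP dichotomy, the axiom of choice, and cyclic polymorphisms}, arXiv preprint, 2023.

\bibitem{KS} A.~S.~Kechris and M.~Soki\'c, \emph{Dynamical properties of the automorphism groups of the random poset and random distributive lattice}, Fund. Math. \textbf{218} (2012), 69--94.

\bibitem{LZ} P.~B.~Larson and J.~Zapletal, \emph{Geometric set theory}, Math. Surveys Monogr. 248, Amer. Math. Soc., 2020.

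\bibitem{Lau} H.~L\"auchli, \emph{Coloring infinite graphs and the Boolean prime ideal theorem}, Israel J. Math. \textbf{9} (1971), 422--429.

\bibitem{Mat} A.~R.~D.~Mathias, \emph{The order extension principle}, Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part II, Amer. Math. Soc., 1974, 179--183.

\bibitem{Pin} D.~Pincus, \emph{Adding dependent choice}, Ann. Math. Logic \textbf{11} (1977), 105--145.

\bibitem{PS} D.~Pincus and R.~M.~Solovay, \emph{Definability of measures and ultrafilters}, J. Symbolic Logic \textbf{42} (1977), 179--190.

\bibitem{Rado42} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford \textbf{13} (1942), 83--89.

\bibitem{Rado49} R.~Rado, \emph{Axiomatic treatment of rank in infinite sets}, Canad. J. Math. \textbf{1} (1949), 337--343.

\bibitem{RTW} D.~Rorabaugh, C.~Tardif and D.~Wehlau, \emph{Logical compactness and constraint satisfaction problems}, Log. Methods Comput. Sci. \textbf{13} (2017), no.~1.

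\bibitem{Tut} W.~T.~Tutte, \emph{The factorization of locally finite graphs}, Canad. J. Math. \textbf{2} (1950), 44--49.

\end{thebibliography}

\end{document}
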